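\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}

\title{A Short Proof of the Ehrhard-Type Inequality for Radial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 52A40}
\keywords{Ehrhard inequality; radial probability measures; symmetrization; reciprocal logarithmic slope.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Byczkowski, Ma{\l}ecki and \.{Z}ak for a radial probability measure on $\R^n$ to satisfy an Ehrhard-type inequality for convex sets. The one-dimensional step slides intervals of fixed mass and uses only first derivatives. The passage to $\R^n$ uses an average over directions and needs no compactness theorem for convex sets. The proof also replaces the three conditions of the criterion by one strictly weaker convexity assumption.
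\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Ehrhard \cite{Ehrhard} showed by symmetrization that the Gaussian measure of a convex set, composed with the inverse normal distribution function, is concave under Minkowski interpolation. The convexity assumption was removed for one of the two sets by Lata{\l}a \cite{Latala} and for both by Borell \cite{Borell}.

\smallskip

For the isotropic Cauchy measure, Byczkowski and \.{Z}ak \cite{BZ} established the one-dimensional concavity on which symmetrization rests. Huang, Tang and Wang \cite{HTW} obtained the inequality for all Student measures, settling a conjecture of Byczkowski, Ma{\l}ecki and \.{Z}ak. The latter three authors \cite{BMZ} then found a criterion for general radial densities. The proofs in \cite{HTW} and \cite{BMZ} have the same two parts. A Hessian computation shows that symmetrization preserves Minkowski inclusions, and a compactness argument in the space of closed convex sets leads to half-spaces. For general densities, the first part requires a monotonicity theorem for matrix-valued functions and a separate treatment of three sign patterns.

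\smallskip

In this paper, we replace both parts by shorter and more elementary arguments. We recover the criterion of \cite{BMZ} in full, under weaker assumptions.

Throughout, $n\ge2$ and $\varphi\in C^1([0,\infty))$ satisfies
\begin{equation}\label{eq:standing}
    \varphi(s)>0,\qquad \varphi'(s)<0\quad(s\ge0),\qquad \int_0^\infty r^{n-1}\varphi(r^2)\dd r<\infty.
\end{equation}
Let $\mu$ be the probability measure on $\R^n$ whose density $\rho(x)$ is proportional to $\varphi(|x|^2)$. Fix a unit vector $e$, and let $\Psi$ be the inverse of the marginal distribution function $t\mapsto\mu\{x:e\cdot x\le t\}$, with $\Psi(1)=+\infty$. By rotational invariance, $\Psi$ does not depend on $e$. We say that $\mu$ satisfies \eqref{eq:E} if
\begin{equation}\label{eq:E}\tag{E}
    \Psi\bigl(\mu((1-\lambda)K+\lambda L)\bigr)\ge(1-\lambda)\Psi(\mu(K))+\lambda\Psi(\mu(L))
\end{equation}
for all $0<\lambda<1$ and all convex Borel sets $K,L\subseteq\R^n$ with $0<\mu(K),\mu(L)<1$.

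\subsection{A convexity criterion on the profile}

Define
\begin{equation*}
    w(s)=-\frac{\varphi(s)}{2\varphi'(s)},\qquad \sigma(x)=\sqrt{w(|x|^2)}.
\end{equation*}
Thus $\sigma>0$ and $\nabla\log\rho(x)=-x/\sigma(x)^2$.

\begin{theorem}[Convexity criterion]\label{thm:main}
    Assume \eqref{eq:standing}. If $\sigma$ is convex on $\R^n$, then $\mu$ satisfies \eqref{eq:E}.
\end{theorem}

The main theorem of \cite{BMZ} is a special case.

\begin{corollary}[{Reciprocal-slope criterion, \cite[Theorem~1]{BMZ}}]\label{cor:slope}
    Let $\varphi\in C^3([0,\infty))$ satisfy \eqref{eq:standing}. If
    \begin{equation}\label{eq:three}
        w'(s)\ge0,\qquad w''(s)\ge0,\qquad w(s)-sw'(s)\ge0\qquad(s\ge0),
    \end{equation}
    then $\mu$ satisfies \eqref{eq:E}.
\end{corollary}

\subsection{Method and organization}

Section~\ref{sec:line} compares intervals on three parallel lines. Convexity of $\sigma$ makes the ratio of the densities at the two ends of an interval quasi-convex. As a result, one of any two suitably oriented intervals can be moved to the right, keeping its mass, without increasing the mass of their Minkowski combination to first order. This replaces the Hessian computation. Section~\ref{sec:geometry} shows that if \eqref{eq:E} failed, then some symmetrization would always lower a nonnegative quantity by a fixed amount. This replaces the compactness argument. Section~\ref{sec:examples} shows that Theorem~\ref{thm:main} is strictly more general than Corollary~\ref{cor:slope}.

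Several ingredients have earlier sources, although no result of those papers is used in the proof. Symmetrization by half-lines is due to Ehrhard \cite{Ehrhard}. Lemma~\ref{lem:inclusion} and the use of triples of sets with prescribed measures follow \cite{HTW,BMZ}. Moving an interval of fixed mass is a familiar device in one-dimensional isoperimetry; see \cite{BZ15} for Cauchy-type measures. In \cite{HTW} it serves to find the sign of a Hessian determinant. The common parametrization in Lemma~\ref{lem:ratio} is in the spirit of Henstock and Macbeath \cite{HM}. Estimates of the average gain under a random symmetrization appear, for Lebesgue measure, in the work of Burchard and Fortier \cite{BF}.

\section{Concavity of the section map by sliding}\label{sec:line}

In this section and the next, we assume that $\sigma$ is convex. Fix a unit vector $v$. For $y\in v^\perp$, put $\rho_y(t)=\rho(y+tv)$, and let $\mu_y$ be the measure on $\R$ with density $\rho_y$. We do not normalize it. The function $\rho_y$ is positive, even, and strictly decreasing on $[0,\infty)$. Moreover,
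\begin{equation}\label{eq:line}
    (\log\rho_y)'(t)=-\frac{t}{\sigma(y+tv)^2},\qquad \mu_y(\R)\le M:=\int_\R\rho(te)\dd t,
\end{equation}
and $M<\infty$ by \eqref{eq:standing}. Given $0<\lambda<1$ and numbers or vectors $p_0,p_1$, we write $p_\lambda=(1-\lambda)p_0+\lambda p_1$.

\subsection{The ratio of the endpoint densities}

Set
\begin{equation*}
    D=\{(y,a,b)\in v^\perp\times\R^2:b\ge|a|\},\qquad r(y,a,b)=\frac{\rho_y(b)}{\rho_y(a)}.
\end{equation*}
The set $D$ is convex, and $0<r\le1$ on $D$. The next lemma is the only place where convexity of $\sigma$ enters.

\begin{lemma}[Quasi-convexity of the ratio]\label{lem:ratio}
    If $(y_i,a_i,b_i)\in D$ for $i=0,1$, then
    \begin{equation*}
        r(y_\lambda,a_\lambda,b_\lambda)\le\max\{r(y_0,a_0,b_0),\,r(y_1,a_1,b_1)\}.
    \end{equation*}
\end{lemma}

\begin{proof}
    Write the maximum as $e^{-T}$, where $T\ge0$. For $0\le s\le T$, define $t_i=t_i(s)\in[\,|a_i|,b_i]$ by
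    \begin{equation*}
        \rho_{y_i}(t_i(s))=e^{-s}\rho_{y_i}(a_i).
    \end{equation*}
    These functions are continuous. For $s>0$ they are positive and differentiable, and \eqref{eq:line} gives $t_it_i'=\sigma(y_i+t_iv)^2$. By the Cauchy--Schwarz inequality and convexity of $\sigma$,
    \begin{equation*}
        t_\lambda t_\lambda'\ge\Bigl((1-\lambda)\sqrt{t_0t_0'}+\lambda\sqrt{t_1t_1'}\Bigr)^2\ge\sigma(y_\lambda+t_\lambda v)^2.
    \end{equation*}
    By \eqref{eq:line} again, this says that $\frac{\mathrm d}{\mathrm ds}\log\rho_{y_\lambda}(t_\lambda(s))\le-1$. Since $0\le t_\lambda(T)\le b_\lambda$ and $t_\lambda(0)\ge|a_\lambda|$, we conclude that
    \begin{equation*}
        \rho_{y_\lambda}(b_\lambda)\le\rho_{y_\lambda}(t_\lambda(T))\le e^{-T}\rho_{y_\lambda}(t_\lambda(0))\le e^{-T}\rho_{y_\lambda}(a_\lambda).\qedhere
    \end{equation*}
\end{proof}

\subsection{Sliding intervals to half-lines}

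We now compare intervals with right half-lines of the same mass. Up to a reflection, the following statement is the joint concavity of the section map in \cite{BMZ}.

\begin{lemma}[Sliding lemma]\label{lem:sliding}
    For $i=0,1$, let $y_i\in v^\perp$, and let $a_i<b_i$ and $c_i$ be real numbers such that $\mu_{y_i}[a_i,b_i]=\mu_{y_i}[c_i,\infty)$. Then
    \begin{equation}\label{eq:sliding}
        \mu_{y_\lambda}[a_\lambda,b_\lambda]\ge\mu_{y_\lambda}[c_\lambda,\infty).
    \end{equation}
\end{lemma}

\begin{proof}
    The $\mu_y$-mass of an interval of given length is an even function of its midpoint, nonincreasing on $[0,\infty)$. If $[a_i,b_i]$ has a negative midpoint, replace it by $[-b_i,-a_i]$. This preserves the hypothesis and the length of $[a_\lambda,b_\lambda]$, and it does not bring the midpoint of $[a_\lambda,b_\lambda]$ closer to $0$. Hence it does not increase the left-hand side of \eqref{eq:sliding}. We may therefore assume that $b_i\ge|a_i|$ for $i=0,1$.

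    For $t_i\in[b_i,\infty]$, define $\alpha_i=\alpha_i(t_i)<t_i$ by
    \begin{equation*}
        \int_{\alpha_i}^{t_i}\rho_{y_i}(t)\dd t=\mu_{y_i}[c_i,\infty).
    \end{equation*}
    Then $\alpha_i$ increases continuously from $a_i$ to $c_i$. For finite $t_i$, we have $\alpha_i'=r(y_i,\alpha_i,t_i)$. Also $(y_i,\alpha_i,t_i)\in D$, because $\alpha_i+t_i\ge a_i+b_i\ge0$. Consider the continuous function
    \begin{equation*}
        f(t_0,t_1)=\int_{\alpha_\lambda}^{t_\lambda}\rho_{y_\lambda}(t)\dd t
    \end{equation*}
    on the compact space $[b_0,\infty]\times[b_1,\infty]$. When $t_0$ and $t_1$ are finite,
    \begin{equation*}
        \frac{\partial f}{\partial t_i}=\lambda_i\,\rho_{y_\lambda}(\alpha_\lambda)\bigl(r(y_\lambda,\alpha_\lambda,t_\lambda)-r(y_i,\alpha_i,t_i)\bigr),\qquad \lambda_0=1-\lambda,\quad\lambda_1=\lambda.
    \end{equation*}
    By Lemma~\ref{lem:ratio}, at least one of these two derivatives is nonpositive.

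    Let $\varepsilon>0$. At every finite point, the function $f+\varepsilon(e^{-t_0}+e^{-t_1})$ can thus be lowered by increasing one coordinate. So its minimum is attained at a point where $t_0$ or $t_1$ is infinite. At such a point $t_\lambda=\infty$ and $\alpha_\lambda\le c_\lambda$, whence $f\ge\mu_{y_\lambda}[c_\lambda,\infty)$. Since $b_0,b_1\ge0$, it follows that
    \begin{equation*}
        \mu_{y_\lambda}[a_\lambda,b_\lambda]+2\varepsilon=f(b_0,b_1)+2\varepsilon\ge\mu_{y_\lambda}[c_\lambda,\infty).
    \end{equation*}
    Letting $\varepsilon\downarrow0$ gives \eqref{eq:sliding}.
\end{proof}

\section{Symmetrization and proof of the main results}\label{sec:geometry}

For a Borel set $K$ and a unit vector $v$, write $K_y=\{t:y+tv\in K\}$ for $y\in v^\perp$, and put
\begin{equation*}
    S_vK=\{y+tv:y\in v^\perp,\ \mu_y[t,\infty)<\mu_y(K_y)\}.
\end{equation*}
The section $(S_vK)_y$ is an open right half-line, possibly empty or equal to $\R$, with the same $\mu_y$-mass as $K_y$. By Tonelli's theorem, $S_vK$ is a Borel set and $\mu(S_vK)=\mu(K)$.

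\subsection{Preservation of Minkowski inclusions}

The sliding lemma has the following standard consequence.

\begin{lemma}\label{lem:inclusion}
    If $K_0,K_1,K_2$ are convex Borel sets and $(1-\lambda)K_0+\lambda K_1\subseteq K_2$, then
    \begin{equation*}
        (1-\lambda)S_vK_0+\lambda S_vK_1\subseteq S_vK_2.
    \end{equation*}
    In particular, $S_vK$ is convex for every convex Borel set $K$.
\end{lemma}

\begin{proof}
    Let $y_i+t_iv\in S_vK_i$ for $i=0,1$. The section $(K_i)_{y_i}$ is an interval of mass greater than $\mu_{y_i}[t_i,\infty)$, so it contains a compact interval $[a_i,b_i]$ with the same property. Thus $\mu_{y_i}[a_i,b_i]=\mu_{y_i}[c_i,\infty)$ for some real $c_i<t_i$. The assumed inclusion gives $[a_\lambda,b_\lambda]\subseteq(K_2)_{y_\lambda}$, and Lemma~\ref{lem:sliding} yields
    \begin{equation*}
        \mu_{y_\lambda}\bigl((K_2)_{y_\lambda}\bigr)\ge\mu_{y_\lambda}[c_\lambda,\infty)>\mu_{y_\lambda}[t_\lambda,\infty).
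    \end{equation*}
    Hence $y_\lambda+t_\lambda v\in S_vK_2$. For the last assertion, take $K_0=K_1=K_2=K$ and let $\lambda$ vary.
\end{proof}

\subsection{A uniform gain in some direction}

Let $\Sphere_-=\{v\in\Sphere^{n-1}:e\cdot v<0\}$. We show that a set which is far from a half-space of the same measure can be brought closer to it by a definite amount.

\begin{lemma}[Uniform gain]\label{lem:gain}
    For every $\delta>0$ there is $\eta>0$ with the following property. Let $K$ be a Borel set and let $H=\{x:e\cdot x<h\}$ satisfy $\mu(H)=\mu(K)$. Then
    \begin{equation*}
        G(v):=\mu(K\setminus H)-\mu(S_vK\setminus H)\ge0\qquad(v\in\Sphere_-).
    \end{equation*}
    If $\mu(K\setminus H)\ge\delta$, then $G(v)\ge\eta$ for some $v\in\Sphere_-$.
\end{lemma}

\begin{proof}
    Put $A=K\setminus H$ and $B=H\setminus K$, so that $\mu(A)=\mu(B)$. For $v\in\Sphere_-$, both $H_y$ and $(S_vK)_y$ are right half-lines, so one contains the other. Consequently,
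    \begin{equation*}
        \mu_y\bigl((S_vK\setminus H)_y\bigr)=\bigl(\mu_y(K_y)-\mu_y(H_y)\bigr)_+=\bigl(\mu_y(A_y)-\mu_y(B_y)\bigr)_+.
    \end{equation*}
    Integrating over $y$ and using $\mu_y(\R)\le M$, we obtain
    \begin{align*}
        G(v)&=\int_{v^\perp}\min\{\mu_y(A_y),\mu_y(B_y)\}\dd y\\
        &\ge\frac1M\int_{v^\perp}\mu_y(A_y)\,\mu_y(B_y)\dd y=\frac1M\int_A\int_\R(\ind_B\rho)(x+tv)\dd t\dd\mu(x)\ge0.
    \end{align*}
    Now integrate the last expression over $v\in\Sphere_-$ with respect to surface measure. Polar coordinates centered at $x$ give
    \begin{equation*}
        M\,|\Sphere_-|\sup_{v\in\Sphere_-}G(v)\ge\int_A\int_B|x-z|^{1-n}\dd\mu(z)\dd\mu(x).
    \end{equation*}
    Choose $R>0$, depending only on $\mu$ and $\delta$, such that $(\mu\otimes\mu)\{(x,z):|x-z|>R\}\le\delta^2/2$. If $\mu(A)=\mu(B)\ge\delta$, the double integral is at least $R^{1-n}\delta^2/2$. Thus $\eta=R^{1-n}\delta^2/(3M|\Sphere_-|)$ has the required property.
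\end{proof}

\subsection{Proofs of the two criteria}

It remains to observe that a failure of \eqref{eq:E} keeps at least one of the three sets away from its half-space, whatever symmetrizations are applied.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $C$ be the closure of $(1-\lambda)K+\lambda L$. The boundary of a convex set is Lebesgue null, so taking the closure does not change the measure. We have $\mu(C)>0$, and we may assume that $\mu(C)<1$. Put
    \begin{equation*}
        h_0=\Psi(\mu(K)),\qquad h_1=\Psi(\mu(L)),\qquad h_2=\Psi(\mu(C)),\qquad H_i=\{x:e\cdot x<h_i\}.
    \end{equation*}
    Call a triple $(K_0,K_1,K_2)$ of convex Borel sets \emph{admissible} if $\mu(K_i)=\mu(H_i)$ for $i=0,1,2$ and $(1-\lambda)K_0+\lambda K_1\subseteq K_2$. The triple $(K,L,C)$ is admissible. By Lemma~\ref{lem:inclusion}, applying the same $S_v$ to all three sets preserves admissibility.

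    Suppose that \eqref{eq:E} fails, that is, $h_2<(1-\lambda)h_0+\lambda h_1$. Choose $z_0\in H_0$ and $z_1\in H_1$ such that $z_2=(1-\lambda)z_0+\lambda z_1$ satisfies $e\cdot z_2>h_2$. Then choose a closed ball $U$, centered at the origin and of positive radius, such that
    \begin{equation*}
        z_0+U\subseteq H_0,\qquad z_1+U\subseteq H_1,\qquad(z_2+U)\cap H_2=\emptyset.
    \end{equation*}
    For any admissible triple and any $x\in U$, the Minkowski inclusion forces at least one of the relations
    \begin{equation*}
        z_0+x\in H_0\setminus K_0,\qquad z_1+x\in H_1\setminus K_1,\qquad z_2+x\in K_2\setminus H_2.
    \end{equation*}
    One of them holds on a subset of $U$ of volume at least $|U|/3$. Since $\mu(H_i\setminus K_i)=\mu(K_i\setminus H_i)$, every admissible triple satisfies
    \begin{equation*}
        \max_i\mu(K_i\setminus H_i)\ge\delta:=\frac{|U|}3\min\{\rho(z_i+x):x\in U,\ i=0,1,2\}>0.
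    \end{equation*}

    Let $\eta$ correspond to $\delta$ in Lemma~\ref{lem:gain}. For every admissible triple, there is then a direction $v\in\Sphere_-$ such that $S_v$ lowers one term of
    \begin{equation*}
        \mu(K_0\setminus H_0)+\mu(K_1\setminus H_1)+\mu(K_2\setminus H_2)
    \end{equation*}
    by at least $\eta$ and does not raise the other two. Starting from $(K,L,C)$ and repeating this step more than $3/\eta$ times makes the sum negative, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
    Since $w''\ge0$, the function $w$ is the supremum of its tangent lines. Hence
    \begin{equation*}
        \sigma(x)=\sup_{s\ge0}\sqrt{\bigl(w(s)-sw'(s)\bigr)+w'(s)|x|^2}.
    \end{equation*}
    Both coefficients under the root are nonnegative by \eqref{eq:three}. Each function in the supremum is therefore the Euclidean norm of an affine function of $x$. Thus $\sigma$ is convex, and Theorem~\ref{thm:main} applies.
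\end{proof}

\section{Examples: Gaussian, Student, and a profile with concave $w$}\label{sec:examples}

For a Gaussian measure, $\sigma$ is constant. For the Student profile $\varphi(s)=(\tau+s)^{-p}$, with $\tau>0$ and $p>n/2$, we have $\sigma(x)=\sqrt{(\tau+|x|^2)/(2p)}$. In both cases convexity is evident.

For an example outside Corollary~\ref{cor:slope}, take
\begin{equation*}
    \varphi(s)=\bigl(1+\sqrt{1+s}\,\bigr)^{-q},\qquad q>n.
\end{equation*}
This profile satisfies \eqref{eq:standing}, and $qw(s)=1+s+\sqrt{1+s}$. Thus $w''<0$ everywhere, and \eqref{eq:three} fails. On the other hand, with $s=t^2$,
\begin{equation*}
    w(s)^{3/2}\,\frac{\mathrm d^2}{\mathrm dt^2}\sqrt{w(t^2)}=w'(w-sw')+2sww''=\frac3{4q^2}\left(1+\frac1{\sqrt{1+s}}\right)^2>0.
\end{equation*}
The function $t\mapsto\sqrt{w(t^2)}$ is even and convex, hence nondecreasing on $[0,\infty)$. It follows that $\sigma$ is convex on $\R^n$, and $\mu$ satisfies \eqref{eq:E} by Theorem~\ref{thm:main}.

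\end{document}
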